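\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ED}{EDdeg}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[The minimal ED degree of determinantal varieties]{The minimal Euclidean distance degree of determinantal varieties and the inner products that attain it}
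\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Frobenius inner product minimizes the Euclidean distance degree of the variety of general, symmetric or skew-symmetric matrices of rank at most $r$, for every $r$. For general matrices we then find all the minimizers. They are the Kronecker products, modified by $2\times2$ minors in rank one and corank one. They are also the only inner products for which rank $r$ approximation never has a non-global local minimum.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{EY} Eckart and Young obtained the nearest matrix of rank $r$ to a given $m\times n$ matrix, $m\ge n$, by truncating its singular value decomposition. For generic data the distance function has $\binom nr$ critical points, all of them real, and only one is a local minimum (see \cite{DHOST,HS}). The number of complex critical points is called the Euclidean distance (ED) degree \cite{DHOST}.

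These facts concern the Frobenius inner product, and applications often require another one. Kronecker products, which include entrywise weights of rank one, reduce to the Frobenius case \cite{MMH}. For other weights Srebro and Jaakkola \cite{SJ} gave examples of non-global local minima, and Trager, Kohn and Bruna \cite{TKB} found such minima numerically for general inner products. Gillis and Glineur \cite{GG} proved that the weighted problem is NP-hard. In the positive direction, there are no non-global minima if the weights are nearly constant and the data matrix itself has rank at most $r$ \cite{ZLTW}.

Kozhasov, Muniz, Qi and Sodomaco \cite{KMQS} studied the ED degree as a function of the inner product. Using Morse theory, they proved that the Frobenius inner product minimizes it for matrices and symmetric matrices of rank one. In higher rank the projective variety is singular. The extension of their results to that case is singled out by Maxim, Rodriguez and Wang \cite{MRW} as a goal for their recent formula for the ED degree defect.

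The first section solves this problem for general, symmetric and skew-symmetric matrices. By Theorem \ref{lower}, for every inner product a generic real matrix has at least $\binom nr$ \emph{real} critical approximations of rank $r$. The reason is that the singular strata do not contribute to the characteristic cycle of the mod $2$ intersection complex. For general matrices this follows from the formula of Gaffney, Grulha and Ruas for the local Euler obstruction \cite{GGR}, and for the other two types from a result of Raicu \cite{R}. We pass to real points by localizing with respect to complex conjugation, an idea of van Hamel \cite{vH} (see also \cite{Tr}).

The second section determines, for general matrices, when the bound is attained. Theorem \ref{main} gives an explicit list of inner products. It also shows that for every inner product outside the list, there is an open set of data matrices with a non-global local minimum. In particular the phenomenon observed in \cite{SJ} occurs for \emph{every} positive weight matrix of rank at least two, in every rank $r$ (Corollary \ref{weights}). The proof is an induction from $(n,r)$ to $(n-1,r-1)$ and $(n-1,r)$. We do not classify the minimizers in the symmetric and skew-symmetric cases.

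\section{The minimal Euclidean distance degree of generic determinantal varieties}

In this section $V$ is one of the following spaces of real matrices:
\begin{enumerate}
\item general $m\times n$ matrices, with $m\ge n$;
\item symmetric $n\times n$ matrices;
\item skew-symmetric $m\times m$ matrices, with $n=\lfloor m/2\rfloor$.
\end{enumerate}
In the last case the word rank and the symbol $\rk$ mean half the usual rank. We fix $1\le r<n$. Let $\Sigma_s\subset V_\C$ be the variety of complex matrices of rank at most $s$, and put $M_s=\Sigma_s\setminus\Sigma_{s-1}$. The regular part of $\Sigma_r$ is $M_r$.

The Frobenius product $\langle X,Y\rangle=\tr(X^TY)$ is extended bilinearly to $V_\C$. It identifies the conormal bundle of $M_s$ with
$$N_s=\{(X,Y)\in M_s\times V_\C:\ X^TY=0,\ YX^T=0\}.$$
This is a smooth irreducible variety of dimension $\dim V$, on which $\rk Y\le n-s$, with equality on a dense open set. Thus $N_r$ is contained in the closed set
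$$C_r=\{(X,Y):\ X^TY=0,\ YX^T=0,\ \rk X\le r,\ \rk Y\le n-r\}.$$
The complement $C_r\setminus N_r$ is a union of proper subvarieties of the $N_s$ with $s<r$, so its dimension is less than $\dim V$.

An inner product on $V$ is given by a positive definite self-adjoint operator $Q$. We write $Q(X,X')=\langle QX,X'\rangle$ and $Q[X]=Q(X,X)$. For a data matrix $U$ put
$$f_U(X)=\tfrac12Q[X-U].$$
Up to additive constants these are the functions $\frac12Q[X]-\langle Z,X\rangle$, with $Z$ arbitrary. A point $X\in M_r$ is critical for $f_U|_{M_r}$ if and only if $(X,Q(U-X))\in N_r$. So the critical points correspond to the fibre over $U$ of the restriction to $N_r$ of
$$\Phi_Q(X,Y)=X+Q^{-1}Y,$$
and the nondegenerate ones correspond to regular points of this restriction. The real points $(X,0)$ of $N_r$ are regular, so the map is dominant.

\begin{definition}[\cite{DHOST}]
The ED degree $\ED_Q(\Sigma_r)$ is the degree of $\Phi_Q\colon N_r\to V_\C$.
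\end{definition}

We call $U$ \emph{generic} if $U\notin\Phi_Q(C_r\setminus N_r)$ and $f_U|_{M_r}$ has exactly $\ED_Q(\Sigma_r)$ critical points, all nondegenerate. This holds on a nonempty Zariski open set, so real generic matrices are dense in $V$.

For the Frobenius product it is well known that
\begin{equation}\label{frob}
\ED_I(\Sigma_r)=\binom nr .
\end{equation}
Indeed, bring a general real $U$ by orthogonal transformations to diagonal form, with $2\times2$ blocks in the skew-symmetric case. If $(X,U-X)\in C_r$, then $U^TX$ and $XU^T$ are symmetric, so $XU^TU=UU^TX$. Hence $X$ has the same diagonal form, and it is obtained by keeping $r$ of the $n$ blocks of $U$.

Let us recall some facts about a complex $\cF$ of sheaves of vector spaces on $V_\C$, constructible for the rank stratification. They hold over any field; see \cite{KS,Sch,VW}. We identify $Y\in V_\C$ with the real covector $\operatorname{Re}\langle Y,\cdot\rangle$.
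\begin{enumerate}
\item[(a)] If $h$ is a smooth real function and $(X,dh(X))$ is not in the microsupport $SS(\cF)$, then $(R\Gamma_{\{h\ge h(X)\}}\cF)_X=0$.
\item[(b)] The characteristic cycle of $\cF$ depends only on the function $X\mapsto\chi(\cF_X)$, and it depends on it additively. It is $\pm[\overline{N_r}]$ when this function is the local Euler obstruction of $\Sigma_r$, up to sign.
\item[(c)] The characteristic cycle of a perverse sheaf is effective, and its support is the microsupport.
\end{enumerate}

We need the following two results.

\begin{theorem}[{\cite[Section 1]{GGR}}]\label{ggr}
For general matrices, the local Euler obstruction of $\Sigma_r$ at a matrix of rank $s\le r$ is $\binom{n-s}{r-s}$.
\end{theorem}

\begin{theorem}[{\cite[Remark 1.5]{R}}]\label{raicu}
For symmetric and skew-symmetric matrices there is a complex local system $\mathcal L$ of rank one on $M_r$, with monodromy in $\{\pm1\}$, such that $SS(\IC(\Sigma_r,\mathcal L))=\overline{N_r}$.
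\end{theorem}

Raicu states this for the corresponding $\mathcal D$-modules. The local system is nontrivial only for symmetric matrices with $n-r$ odd.

From now on $\cF$ is the middle perversity intersection complex of $\Sigma_r$ with coefficients in $\F$. We shift it so that $\cF|_{M_r}$ is the constant sheaf in degree zero.

\begin{lemma}\label{ss}
In all three cases $SS(\cF)\subset C_r$.
\end{lemma}

\begin{proof}
For general matrices consider the Tjurina transform
\begin{equation}\label{tj}
\widetilde\Sigma_r=\{(L,X)\in\Gr(r,n)\times V_\C:\ \text{the rows of $X$ lie in $L$}\}\longrightarrow\Sigma_r .
\end{equation}
It is a resolution whose fibre over $M_s$ is $\Gr(r-s,n-s)$, of dimension $(r-s)(n-r)$. The codimension of $M_s$ in $\Sigma_r$ is $(r-s)(m+n-r-s)$, so the resolution is small. Hence the stalks of $\IC(\Sigma_r,\C)$ have Euler characteristic $\binom{n-s}{r-s}$, up to a common sign. By Theorem \ref{ggr}, (b) and (c), the conclusion of Theorem \ref{raicu} holds in this case too, with $\mathcal L$ trivial.

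We now reduce modulo $2$, as in \cite{VW}. Let $\mathcal P$ be the intermediate extension of an integral form of $\mathcal L$. It has no nonzero subobject supported on $\Sigma_{r-1}$, so multiplication by $2$ is injective on it. Therefore $\mathcal P\otimes^L\F$ is perverse. Its stalks have the same Euler characteristics as those of $\mathcal P\otimes\C=\IC(\Sigma_r,\mathcal L)$, so its characteristic cycle is supported on $\overline{N_r}$. Its restriction to $M_r$ is constant of rank one, so a shift of $\cF$ is one of its composition factors. By (b) and (c) we get $SS(\cF)\subset\overline{N_r}\subset C_r$.
\end{proof}

The group $G=\mathbb Z/2$ acts on $V_\C$ by complex conjugation and preserves the strata. Deligne's construction by direct images and truncations makes $\cF$ a complex of $G$-equivariant sheaves. For a bounded complex $A$ of $\F[G]$-modules with finite dimensional cohomology, put
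$$\tau(A)=\dim H^k(G,A),\qquad k\gg0 .$$
The properties of $\tau$ that we use are collected in the Appendix. The number
$$\tau_r=\tau\big(R\Gamma(V_\C,\cF)\big)$$
does not involve any inner product. We shall estimate it using an arbitrary inner product, and compute it using the Frobenius one.

Given $Q$, a real matrix $U$ and $\gamma>0$, define
$$h(X+iX')=f_U(X)+\tfrac\gamma2\langle X',X'\rangle\qquad(X,X'\in V),$$
and put
$$\cM_c=(R\Gamma_{\{h\ge c\}}\cF)|_{h^{-1}(c)},\qquad
K_c=\{X\in V:\ f_U(X)=c,\ (X,Q(U-X))\in C_r\}.$$

\begin{lemma}\label{morse}
We have
$$\tau_r\le\sum_{c\in\R}\tau\big(R\Gamma(K_c,\cM_c)\big).$$
The sum is finite, and equality holds if at most one term is nonzero.
\end{lemma}

\begin{proof}
The polynomial $h$ is proper, bounded below and $G$-invariant. So $\mathcal K=Rh_*\cF$ is a complex of sheaves of $\F[G]$-modules on $\R$ which vanishes near $-\infty$, and whose cohomology is locally constant outside a finite set. For each $c$ and small $\varepsilon>0$ there is a distinguished triangle
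$$(R\Gamma_{[c,\infty)}\mathcal K)_c\to R\Gamma((-\infty,c+\varepsilon),\mathcal K)\to R\Gamma((-\infty,c),\mathcal K)\to .$$
By proper base change its first term is $R\Gamma(h^{-1}(c),\cM_c)$. These complexes vanish for all but finitely many $c$, and $R\Gamma(V_\C,\cF)$ is an iterated extension of them.

By (A3) of the Appendix, $\tau$ does not change if we replace $h^{-1}(c)$ by its set of real points. At a real point $X$ we have $dh(X)=Q(X-U)$. By Lemma \ref{ss} and (a), the stalk of $\cM_c$ at $X$ vanishes unless $X\in K_c$. Both assertions now follow from (A1).
\end{proof}

\begin{lemma}\label{value}
$\tau_r=\binom nr$.
\end{lemma}

\begin{proof}
Take $Q=I$ and $\gamma=1$. In the general and symmetric cases let $U$ be $I_n$, completed by zero rows if $m>n$. In the skew-symmetric case let $U$ be the standard complex structure of $\R^{2n}$, completed by a zero row and column if $m$ is odd.

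Suppose that $X$ is real and $(X,U-X)\in C_r$. Since $\rk U=n$, we have $\rk X=r$. The rows of $U-X$ are orthogonal to those of $X$, so $X=UP$, where $P$ is the orthogonal projection onto the row space $L$ of $X$. In the general and symmetric cases every $r$-plane $L\subset\R^n$ gives a solution. In the skew-symmetric case $UP$ must be skew-symmetric and $U$ must be injective on $L$. This means that $L$ is a complex $r$-plane in $\R^{2n}=\C^n$, and again every such $L$ gives a solution. So the set $K$ of solutions is a real or complex Grassmannian contained in $M_r$, and $\dim H^*(K,\F)=\binom nr$.

The function $h$ is half the squared Hermitian distance to $U$, and all nonzero singular values of $U$ equal $1$. By the Eckart--Young theorem for complex matrices, $h$ attains its minimum $c$ on $\Sigma_r$ at every point of $K$. Thus $K=K_c$ and $R\Gamma_{\{h\ge c\}}\cF=\cF$. It follows that $R\Gamma(K_c,\cM_c)=R\Gamma(K,\F)$, with the trivial action of $G$. We conclude by Lemma \ref{morse} and (A2).
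\end{proof}

\begin{theorem}\label{lower}
Let $V$ be the space of general, symmetric or skew-symmetric matrices, let $Q$ be any inner product on $V$, and let $1\le r<n$. For every generic real $U$, the function $f_U$ has at least $\binom nr$ critical points on $M_r(\R)$. In particular
$$\ED_Q(\Sigma_r)\ \ge\ \binom nr=\ED_I(\Sigma_r).$$
\end{theorem}

\begin{proof}
As $U$ is generic, the union of the $K_c$ is the finite set of critical points on $M_r(\R)$. Let $X$ be one of them, and let $T$ be the tangent space of $M_r(\R)$ at $X$. The Hessian of $h|_{M_r}$ at $X$ is $G$-invariant, so $T$ and $iT$ are orthogonal for it. On $T$ it is the Hessian of $f_U$, which is nondegenerate. On $iT$ it is $\gamma$ times a positive definite form, plus a form independent of $\gamma$.

For large $\gamma$, all these points are therefore nondegenerate critical points of $h|_{M_r}$. Near them $\cF$ is the constant sheaf on the manifold $M_r$. By the Morse lemma, the stalk of $\cM_c$ at each point of $K_c$ has one-dimensional cohomology. So $\tau(R\Gamma(K_c,\cM_c))\le\#K_c$ by (A2), and the theorem follows from Lemmas \ref{morse} and \ref{value}.
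\end{proof}

\begin{remark}
For general matrices, Theorems \ref{ggr} and \ref{lower} give
$$\min_Q\ED_Q(\Sigma_r)=\Eu_0(\Sigma_r).$$
For symmetric matrices the Euler obstruction can be smaller. If $n=2$ and $r=1$, then $\Sigma_r$ is the cone over a conic and $\Eu_0(\Sigma_r)=0$, while $\tau_r=2$.
\end{remark}

For general matrices the real Tjurina transform gives a second proof of the bound, which also controls the indices. We need this refinement in the next section.

\begin{proposition}\label{index}
For general matrices and generic real $U$, the number of critical points of index $i$ of $f_U$ on $M_r(\R)$ is at least $\dim H^i(\Gr(r,\R^n),\F)$.
\end{proposition}

\begin{proof}
The real points of \eqref{tj} form a vector bundle over $\Gr(r,\R^n)$, on which $f_U$ is proper and bounded below. Let $(L,X)$ be a critical point, and put $Y=Q(U-X)$. Varying $X$ in the fibre shows that the rows of $Y$ are orthogonal to $L$, so $YX^T=0$ and $\rk Y\le n-r$. Varying $(L,X)$ by right multiplication by $\mathrm{GL}_n(\R)$ gives $X^TY=0$. Thus $(X,Y)\in C_r$, and $X\in M_r$ by genericity. Over $M_r$ the map \eqref{tj} is an isomorphism, so the Morse inequalities on the bundle give the result.
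\end{proof}

\section{The inner products of minimal degree and the existence of non-global local minima}

In this section $V=\R^m\otimes\R^n$ is the space of general matrices, $x\otimes y=xy^T$, and $1\le r<n\le m$. A \emph{block} is a subspace $A\otimes B$, where $A\subset\R^m$ and $B\subset\R^n$ are arbitrary subspaces. All the properties of $Q$ considered below are unaffected by changes of bases in $\R^m$ and $\R^n$.

\begin{definition}
We call $Q$ a \emph{Kronecker product} if there are inner products $\alpha$ on $\R^m$ and $\beta$ on $\R^n$ with
$$Q(x\otimes y,x'\otimes y')=\alpha(x,x')\beta(y,y').$$
We call $Q$ \emph{split} if there are such $\alpha,\beta$ with $Q[x\otimes y]=\alpha(x,x)\beta(y,y)$.
\end{definition}

Thus $Q$ is split when its quadratic form differs from that of a Kronecker product by a linear combination of $2\times2$ minors. The inverse of a Kronecker product is a Kronecker product.

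\begin{lemma}\label{tests}
$Q$ is split if and only if, for all $x,x',y,y'$,
\begin{equation}\label{S}
Q[x\otimes y]\,Q[x'\otimes y']=Q[x\otimes y']\,Q[x'\otimes y].
\end{equation}
It is a Kronecker product if and only if, for all $x\ne0$ and all $x',y,y'$,
\begin{equation}\label{K}
Q(x\otimes y,x\otimes y')=0\ \Longrightarrow\ Q(x\otimes y,x'\otimes y')=Q(x'\otimes y,x'\otimes y')=0 .
\end{equation}
In particular, each property holds for $Q$ if it holds on all $2\times2$ blocks.
\end{lemma}

\begin{proof}
Both conditions are necessary. Fixing nonzero $x',y'$ in \eqref{S} shows that it is sufficient. Assume \eqref{K}, fix $x_0\neq0$, and put $\beta(y,y')=Q(x_0\otimes y,x_0\otimes y')$. Given $x,x'$, write $Q(x\otimes y,x'\otimes y')=\beta(Ly,y')$. Two applications of \eqref{K} show that this vanishes whenever $\beta(y,y')=0$. So every nonzero $y$ is an eigenvector of $L$, and $L$ is a scalar $\alpha(x,x')$. The form $\alpha$ is bilinear, symmetric and positive because $Q$ and $\beta$ are.
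\end{proof}

We detect the inner products that are not minimal by a degenerate critical point of the simplest kind. The link between perfect distance functions and the absence of such points is familiar from the theory of taut and Dupin submanifolds \cite{P}.

\begin{definition}
A critical point of a function is a \emph{fold} if the Hessian has a one-dimensional kernel and the cubic term of the Taylor series does not vanish on it. This does not depend on the coordinates. The pair $(Q,r)$ \emph{has a fold} if $f_U|_{M_r(\R)}$ has one for some real $U$.
\end{definition}

\begin{lemma}\label{persist}
Let $F(z,s,\delta)$ be real analytic near the origin of $\R^d\times\R\times\R$. Suppose that $F(\cdot,0,0)$ has a fold at $0$ with kernel $\R v$, and that $\partial_s\partial_vF(0)\ne0$.
\begin{enumerate}
\item For every small $\delta$ there is an $s$ such that $F(\cdot,s,\delta)$ has a fold near $0$.
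\item For small $s$ of a suitable sign, $F(\cdot,s,0)$ has a non-real nondegenerate critical point near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take linear coordinates $z=(t,w)$ with $v=\partial_t$, and eliminate $w$ by solving $\partial_wF=0$. By the Morse lemma with parameters, we may replace $F$ by the resulting function $g(t,s,\delta)$. At the origin $g_t=g_{tt}=0$, $g_{ttt}\ne0$ and $g_{ts}\ne0$. The implicit function theorem solves $g_t=g_{tt}=0$ for $(t,s)$ in terms of $\delta$, which proves (1). The equation $g_t(t,s,0)=0$ defines a curve $s=ct^2+\cdots$ with $c\neq0$, which proves (2).
\end{proof}

We now classify the pairs without folds, beginning with matrices with two columns.

\begin{lemma}\label{two}
Let $n=2$. If $(Q,1)$ has no fold, then $Q$ is split. Moreover, $Q$ is split if and only if $Q^{-1}$ is split.
\end{lemma}

\begin{proof}
After a change of basis in $\R^m$ we have
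$$Q[x\otimes(1,t)]=x^T(I+2tK+t^2L)x$$
with $K$ and $L$ symmetric. Let $p$ be a unit vector and $\kappa=p^TKp$. Positivity for all $t$ gives $\rho(p):=p^TLp-\kappa^2>0$. Take $w\perp p$ with $|w|^2=\rho(p)$, and put $e=w-\kappa p$. Then $p^Te=-\kappa$ and $|e|^2=p^TLp$.

Let $Z$ be the matrix with columns $p$ and $e+2Kp$. In the chart $X=(p+\xi)\otimes(1,t)$ of $M_1(\R)$ we find
$$\tfrac12Q[X]-\langle Z,X\rangle=-\tfrac12+\tfrac12|\xi-te|^2+\big(t\,\xi^TK\xi+t^2p^TL\xi\big)+\tfrac12t^2\xi^TL\xi .$$
The kernel of the Hessian is spanned by $(\xi,t)=(e,1)$. As there is no fold, $e^TKe+p^TLe=0$. Subtracting the same equation for $-w$ gives
$$p^TLw-2\kappa\,p^TKw=0 .$$
The left side is half the derivative of $\rho$ in the direction $w$. Hence $\rho$ is constant on the unit sphere, and
$$(x^TKx)^2=|x|^2\big(x^TLx-\rho|x|^2\big)\qquad\text{for all }x.$$
Since $m\geq2$, the polynomial $|x|^2$ is irreducible over $\R$. So $K$ is scalar, and then so is $L$. Thus $Q$ is split.

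For the last assertion, suppose that $Q$ is split and choose orthonormal bases for $\alpha$ and $\beta$. As operators on pairs of columns,
$$Q=\begin{pmatrix}I&\Omega\\-\Omega&I\end{pmatrix},\qquad
Q^{-1}=\begin{pmatrix}R&-R\Omega\\R\Omega&R\end{pmatrix},\qquad R=(I+\Omega^2)^{-1},$$
where $\Omega$ and $R\Omega$ are skew-symmetric. Hence $Q^{-1}[x\otimes y]=(x^TRx)|y|^2$. The converse follows by exchanging $Q$ and $Q^{-1}$.
\end{proof}

A normal slice to a stratum of $\Sigma_r$ is a determinantal variety of smaller size. This is the basis of the inductive computations in \cite{EG,GGR}. The next lemma uses these slices, together with a similar reduction in a conormal direction, to transport folds.

Let $d_1,d_3\in\{0,1\}$, and put
$$m'=m-d_1-d_3,\qquad n'=n-d_1-d_3,\qquad r'=r-d_1.$$
Assume $1\le r'<n'$. Divide the rows into groups of sizes $d_1,m',d_3$ and the columns into groups of sizes $d_1,n',d_3$, and write $X=(X_{ij})_{1\le i,j\le3}$ accordingly. Let $T$ be the space of matrices with $X_{ij}=0$ for $i,j\ge2$. An $m'\times n'$ matrix $S$ is regarded as an element of $V$ by placing it in position $(2,2)$. Put
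$$H_\lambda[X]=Q[X]-2\lambda X_{31}X_{13},\qquad Q_\lambda[S]=\min_{t\in T}H_\lambda[t+S].$$
The term $X_{31}X_{13}$ is present only if $d_1=d_3=1$. For small $\lambda$ both forms are positive definite.

\begin{lemma}\label{reduction}
Let $\lambda\ne0$ be such that $H_\lambda$ is positive definite. If $(Q_\lambda,r')$ has a fold, then so does $(Q,r)$.
\end{lemma}

\begin{proof}
We write the proof for $d_1=d_3=1$. Let $S_0$ be a fold of $\frac12Q_\lambda[S]-\langle Z,S\rangle$, and let the matrix $v$ span the kernel of its Hessian. Choose matrices $R_1,R_2$ with $r'$ columns such that $R_1^TS_0R_2$ is invertible. Let $X_0$ have entry $1$ in position $(1,1)$ and zeros elsewhere.

Let $S$ be of rank $r'$ and close to $S_0$, let $t\in T$, and let $\xi,\eta\in\R^{r'}$. Define $X$ by requiring that its first row and column be those of $X_0+\delta^2t$, and that the Schur complement of $X_{11}$ be
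\begin{equation}\label{schur}
\delta^2\begin{pmatrix}S&\delta\,SR_2\eta\\ \delta\,\xi^TR_1^TS&\delta^2\,\xi^TR_1^TSR_2\eta\end{pmatrix}.
\end{equation}
This matrix has rank $r'$. The columns of $SR_2$ are a basis of the column space of $S$, and the rows of $R_1^TS$ are a basis of its row space. So for bounded $t$ and small $\delta\ne0$, the variables $(S,t,\xi,\eta)$ parametrize an open subset of $M_r(\R)$ diffeomorphically. We have
$$X-X_0=\delta^2(t+S)+O(\delta^3),\qquad X_{33}=\delta^4\big(t_{31}t_{13}+\xi^TR_1^TSR_2\eta\big)+O(\delta^6).$$
Consider
$$F=\delta^{-4}\Big(\tfrac12Q[X-X_0]-\lambda X_{33}-\delta^2\langle Z+sv,X_{22}\rangle\Big).$$
For fixed $s$ and $\delta\neq0$ this is $\delta^{-4}f_U$ plus a constant, for some real $U$. It extends analytically to $\delta=0$, where it equals
$$\tfrac12H_\lambda[t+S]-\lambda\,\xi^TR_1^TSR_2\eta-\langle Z+sv,S\rangle .$$
Let $t(S)$ be the minimizer in the definition of $Q_\lambda[S]$. In the variables $t'=t-t(S)$ and $\eta'=R_1^TSR_2\eta$, the last function becomes
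$$\tfrac12Q_\lambda[S]-\langle Z+sv,S\rangle+\tfrac12H_\lambda[t']-\lambda\,\xi^T\eta' .$$
The final two terms are a nondegenerate quadratic form in $(t',\xi,\eta')$. So at $s=\delta=0$ there is a fold with kernel $\R v$, and $\partial_s\partial_vF=-\langle v,v\rangle\ne0$. Lemma \ref{persist}(1) gives a fold with $\delta\neq0$.

If $d_3=0$, omit $\xi$, $\eta$, $X_{33}$ and the last row and column of \eqref{schur}. If $d_1=0$, omit $t$ and $X_0$, and let $X$ be the matrix \eqref{schur} itself. The rest is unchanged.
\end{proof}

The induction has a second initial case, in which we use the dependence on $\lambda$.

\begin{lemma}\label{four}
If $n=4$ and $(Q,2)$ has no fold, then $Q$ is a Kronecker product.
\end{lemma}

\begin{proof}
Take $d_1=d_3=1$, so that $m'\ge n'=2$ and $r'=1$. By Lemmas \ref{reduction} and \ref{two}, $Q_\lambda$ is split for all small $\lambda\ne0$.

Choose $Q$-orthonormal coordinates $t_+,t_-,\dots$ on $T$ with
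$$2t_{31}t_{13}=\mu_+t_+^2+\mu_-t_-^2,\qquad\mu_+>0>\mu_- .$$
The linear forms $t_+,t_-$ span the same space as $t_{31},t_{13}$. Let $\pi$ be the $Q$-orthogonal projection onto $T$, and put $\ell_\pm(S)=(\pi S)_\pm$. We have $Q[t+S]=Q_0[S]+Q[t+\pi S]$. Minimizing in each coordinate of $t$ gives
$$Q_\lambda[S]=Q_0[S]+c_+(\lambda)\,\ell_+(S)^2+c_-(\lambda)\,\ell_-(S)^2,\qquad c_\pm(\lambda)=\frac{\lambda\mu_\pm}{\lambda\mu_\pm-1}.$$
Use this formula to define $Q_\lambda$ for all $\lambda\ne1/\mu_\pm$. The identity \eqref{S} for $Q_\lambda$ is rational in $\lambda$, so it holds for all these values.

Suppose $\ell_+\ne0$, and choose $x',y'$ with $\ell_+(x'\otimes y')\ne0$. As $m',n'\ge2$, there are nonzero $x,y$ with $\ell_+(x\otimes y')=\ell_+(x'\otimes y)=0$. Let $\lambda$ decrease to $1/\mu_+$. Then $c_+\to+\infty$ and $0<c_-<1$. The right side of \eqref{S} stays bounded. The left side tends to infinity, because $Q_\lambda[x\otimes y]\ge Q_0[x\otimes y]>0$. This contradiction shows that $\ell_+=0$. Letting $\lambda$ increase to $1/\mu_-$ shows in the same way that $\ell_-=0$.

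Thus $(\pi S)_{31}=(\pi S)_{13}=0$ for all $S$, and $\pi$ preserves the block formed by the first $m-1$ rows and the first three columns. The bases were arbitrary. So for all nonzero $a\in\R^m$ and $b\in\R^4$, the $Q$-orthogonal projection onto
$$T_{a,b}=a\otimes\R^4+\R^m\otimes b$$
preserves $A\otimes B$ whenever $A\ni a$ and $B\ni b$ are hyperplanes. By taking intersections, the same holds when $A$ and $B$ are two-dimensional.

Fix such planes $A,B$, and let $\sigma$ be the $Q$-orthogonal projection onto $A\otimes B$. For nonzero $a\in A$ and $b\in B$, it commutes with the projection onto $T_{a,b}$, and so it preserves $T_{a,b}$. Hence
$$\sigma(a\otimes y)\in a\otimes B+A\otimes b\qquad\text{for all }y\in\R^4 .$$
Using two independent vectors $b$, we get $\sigma(a\otimes y)\in a\otimes B$. By linearity in $a$, it follows that $\sigma(a\otimes y)=a\otimes p(y)$ with $p$ independent of $a\in A$. So the orthogonal complement of $A\otimes B$ in $A\otimes\R^4$ is $A\otimes\ker p$.

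A line $\R y$ is an intersection of two planes $B$. Therefore the orthogonal complement of $A\otimes y$ in $A\otimes\R^4$ has the form $A\otimes B'$, with $B'$ a hyperplane. For every nonzero $x\in A$, this hyperplane must be the kernel of the nonzero linear form $y'\mapsto Q(x\otimes y,x\otimes y')$. Since $A$ is arbitrary, \eqref{K} holds.
\end{proof}

\begin{proposition}\label{classification}
Suppose that $(Q,r)$ has no fold. If $r=1$, then $Q$ is split. If $r=n-1$, then $Q^{-1}$ is split. If $2\le r\le n-2$, then $Q$ is a Kronecker product.
\end{proposition}

\begin{proof}
We use induction on $n$. The case $n=2$ is Lemma \ref{two}, so let $n\ge3$. Applied in arbitrary bases, Lemma \ref{reduction} has two consequences.
\begin{enumerate}
\item Let $r\le n-2$ and $(d_1,d_3)=(0,1)$. Then the restriction of $Q$ to any $(m-1)\times(n-1)$ block has no fold in rank $r$.
\item Let $r\ge2$ and $(d_1,d_3)=(1,0)$. Then $Q_\lambda$ is the quotient inner product on $V/T$, whose inverse is the restriction of $Q^{-1}$ to the annihilator of $T$. So the restriction of $Q^{-1}$ to any $(m-1)\times(n-1)$ block is the inverse of an inner product with no fold in rank $r-1$.
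\end{enumerate}
By Lemma \ref{tests}, it is enough to check the conclusions on these blocks. The induction hypothesis and (1) settle the cases $r=1$ and $2\le r\le n-3$. The induction hypothesis and (2) settle the cases $r=n-1$ and $r=n-2\ge3$. The remaining case $r=2$, $n=4$ is Lemma \ref{four}.
\end{proof}

The folds obtained in this way may have positive index. To produce local minima we need a fold with positive semidefinite Hessian, and we find one by an irreducibility argument.

Put $l=m-r$ and $k=n-r$. For an invertible $r\times r$ matrix $E$ and an $l\times k$ matrix $D$, the point $X=\diag(E^{-1},0)$ is critical for the data $U=X+Q^{-1}\diag(0,D)$. A chart of $M_r(\R)$ at $X$ is
$$v=\begin{pmatrix}a&b\\c&0\end{pmatrix}\longmapsto X+v+\diag\big(0,\,c(E^{-1}+a)^{-1}b\big).$$
In this chart $f_U=f_U(X)+\frac12H[v]+\Psi[v]+O(|v|^4)$, where
\begin{equation}\label{hess}
H[v]=Q[v]-2\langle D,cEb\rangle,\qquad
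\Psi[v]=Q\big(v,\diag(0,cEb)\big)+\langle D,cEaEb\rangle .
\end{equation}
Both forms depend polynomially on $(E,D)$. Let $P(E,D)=\det H$.

\begin{lemma}\label{irreducible}
If $m\ge3$, then $P$ is irreducible in $\R[E,D]$.
\end{lemma}

\begin{proof}
We start with an auxiliary claim. Let $x\in\R^i$ and $y\in\R^j$, with $i\ge j\geq1$ and $i\ge2$, be part of a system of linear coordinates on a space with a positive definite quadratic form $q$. Then $\det(q-2x^TWy)$ is an irreducible polynomial of degree $2j$ in the $i\times j$ matrix $W$.

To see this, eliminate the other coordinates by completing squares, and change $x$ and $y$ linearly so that the two diagonal blocks of $q$ become identity matrices. After an invertible affine change of $W$, the polynomial is a constant times $\det(I_j-W^TW)$. The connected group $\mathrm{SO}(i)\times\mathrm{SO}(j)$ fixes each irreducible factor, normalized to have value $1$ at $0$. Every orbit contains a diagonal matrix, so the factor restricts on diagonal matrices to a nonconstant divisor of $\prod_\nu(1-w_\nu)(1+w_\nu)$. As $i\ge2$, the signed permutations induced by the group act transitively on these $2j$ linear factors. So the factor has degree $2j$, which proves the claim.

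Now let $P=P_1P_2$. Since $P(E,0)$ and $P(0,D)$ are nonzero constants, the same holds for $P_1$ and $P_2$.

\medskip\noindent\textbf{Case 1:} $l\ge2$. If $E=uw^T\neq0$, then $\langle D,cEb\rangle=(cu)^TD(b^Tw)$. By the claim, $P(uw^T,\cdot)$ is irreducible of degree $2k$, so one of the $P_\nu(uw^T,\cdot)$ is constant. These are two Zariski closed conditions on $(u,w)$, so we may assume that $P_2(uw^T,\cdot)$ is always constant. Then $P_2$ is constant on the set where $\rk E\le1$.

Let $e$ be one entry of $E$, and set the other entries to zero. As $P(tE,D)=P(E,tD)$, the resulting specialization of $P$ has degree $2k$ in $e$. Hence $\deg_eP_1\ge2k$. On the other hand $\deg_eP\le2k$, because the coefficient of $e$ in $H$ is a quadratic form of rank at most $2k$. So $P_2$ involves no entry of $E$, and $P_2=P_2(0,D)$ is constant.

\medskip\noindent\textbf{Case 2:} $l=1$. Then $D$ is a scalar and $r\ge2$. By the claim, $P(\cdot,D)$ is irreducible for each $D\ne0$. So one of the factors is independent of $E$ for infinitely many $D$, hence for all $D$. As before it is constant.
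\end{proof}

Local and global minima of $f_U$ are always taken on $\Sigma_r(\R)$.

\begin{lemma}\label{shrink}
Suppose that some $f_U$ has a critical point $X\in M_r(\R)$ with positive semidefinite Hessian which is not a global minimum. Then there is a nonempty open set of real data for which the distance function has a nondegenerate local minimum in $M_r(\R)$ that is not global.
\end{lemma}

\begin{proof}
Let $H$ be the Hessian, and choose $X'\in\Sigma_r(\R)$ with $f_U(X')<f_U(X)$. For the data $X+t(U-X)$ the point $X$ is still critical, and by \eqref{hess} its Hessian is $tH+(1-t)Q$ on the tangent space. For $t<1$ close to $1$ this is positive definite, and the value at $X'$ is still smaller. The nondegenerate minimum and the strict inequality persist under small changes of the data.
\end{proof}

\begin{proposition}\label{spurious}
If $(Q,r)$ has a fold, then the hypothesis of Lemma \ref{shrink} holds.
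\end{proposition}

\begin{proof}
A fold is never a local minimum, so it suffices to find a fold with positive semidefinite Hessian. After a change of bases, the given fold corresponds to some $(E_0,D_0)$ in \eqref{hess}. If $m=n=2$, then $H$ is a degenerate form in three variables which is positive definite on the plane $b=0$. So it is already positive semidefinite.

Let $m\ge3$. At $(E_0,D_0)$ the image of the adjugate matrix $\adj H$ is the kernel of $H$. So there is a fixed vector $w$ such that the polynomial
$$\Theta(E,D)=\det E\cdot\Psi[(\adj H)w]$$
is nonzero at $(E_0,D_0)$. As $P$ vanishes there, $P$ does not divide $\Theta$. By Lemma \ref{irreducible}, the set $\{P=\Theta=0\}$ has codimension at least two.

The set of real $(E,D)$ for which $H$ is positive definite is open, semialgebraic and nonempty. It is not dense, since $H$ is indefinite at $(E,tD)$ when $E,D\ne0$ and $t$ is large. Its boundary therefore disconnects the space, and so has codimension one. On this boundary $H$ is positive semidefinite and $P=0$. Hence there is a boundary point with $\Theta\ne0$. At that point $E$ is invertible, $H$ has corank one, and $\Psi$ does not vanish on the kernel of $H$. This is the required fold.
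\end{proof}

We can now characterize the inner products for which the conclusions of the Eckart--Young theorem hold.

\begin{theorem}\label{main}
Let $1\le r<n\le m$, and let $Q$ be an inner product on the real $m\times n$ matrices. The following are equivalent.
\begin{enumerate}
\item[(i)] $\ED_Q(\Sigma_r)$ takes its minimal value $\binom nr$.
\item[(ii)] For every generic real $U$, all complex critical points of $f_U|_{M_r}$ are real.
\item[(iii)] For every generic real $U$, there are exactly $\binom nr$ real critical points.
\item[(iv)] For every real $U$, every local minimum of $f_U$ on $\Sigma_r(\R)$ is global.
\item[(v)] $Q$ is a Kronecker product, or $r=1$ and $Q$ is split, or $r=n-1$ and $Q^{-1}$ is split.
\end{enumerate}
If these conditions fail, then there is a non-global local minimum for all $U$ in a nonempty open set.
\end{theorem}

\begin{proof}
(v)$\Rightarrow$(i). A Kronecker product is the Frobenius product in suitable bases, so \eqref{frob} applies. If $Q$ is split, the functions $\frac12Q[X]-\langle Z,X\rangle$ on $\Sigma_1$ are the same as for a Kronecker product. For the last case we use the duality of \cite{DHOST}. The map $(X,Y)\mapsto(Y,X)$ is birational from $N_r$ to $N_{n-r}$, and $\Phi_{Q^{-1}}(Y,X)=Q\,\Phi_Q(X,Y)$. Hence $\ED_Q(\Sigma_{n-1})=\ED_{Q^{-1}}(\Sigma_1)$.

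(i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iii) follow from Theorem \ref{lower}.

(iii)$\Rightarrow$(iv). If a local minimum $X$ has rank less than $r$, then all the lines $X+\R\,x\otimes y$ lie in $\Sigma_r$. So $Q(X-U)$ is orthogonal to all matrices of rank one, and $X=U$. A non-global local minimum therefore has rank $r$. If one exists, Lemma \ref{shrink} provides one for a generic $U$. A generic $U$ has rank at least $r$, so its global minimum also lies in $M_r$. There are then two critical points of index zero, and Proposition \ref{index} gives more than $\binom nr$ real critical points.

(ii)$\Rightarrow$(v) and (iv)$\Rightarrow$(v). If (v) fails, then some $f_U$ has a fold by Proposition \ref{classification}. Let $v$ span the kernel of its Hessian. Lemma \ref{persist}(2), applied to $f_U-s\langle v,X\rangle$, gives real data with a non-real nondegenerate critical point. This persists for nearby generic real data, so (ii) fails. Proposition \ref{spurious} and Lemma \ref{shrink} show that (iv) fails on an open set of data.
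\end{proof}

\begin{corollary}\label{weights}
Let $W=(w_{ij})$ be an $m\times n$ matrix of positive weights, and let $1\le r<n\le m$. If $\rk W\ge2$, then for all $U$ in a nonempty open set the problem
$$\min_{\rk X\le r}\ \sum_{i,j}w_{ij}(X_{ij}-U_{ij})^2$$
has a local minimum that is not global. If $\rk W=1$, this happens for no $U$.
\end{corollary}

\begin{proof}
If $\rk W=1$, the inner product $Q$ is a Kronecker product. If $Q$ is split, then \eqref{S} for the coordinate vectors gives $\rk W=1$. The same holds if $Q^{-1}$ is split, since its weights are the $1/w_{ij}$. Now apply Theorem \ref{main}.
\end{proof}

The cases in (v) are distinct, as the following example shows.

\begin{exmp}
Let $m=n\ge3$ and $0<\varepsilon<1$, and put
$$Q[X]=\tr(X^TX)+\varepsilon\big((\tr X)^2-\tr(X^2)\big).$$
The eigenvalues of $Q$ on skew-symmetric, traceless symmetric and scalar matrices are $1+\varepsilon$, $1-\varepsilon$ and $1+(n-1)\varepsilon$. We have $Q[x\otimes y]=|x|^2|y|^2$, while
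$$Q^{-1}[x\otimes y]=\frac1{1-\varepsilon^2}\left(|x|^2|y|^2+\frac{(n-2)\varepsilon^2}{1+(n-1)\varepsilon}\,(x^Ty)^2\right).$$
So $Q$ is split and $Q^{-1}$ is not. Therefore $Q$ has minimal ED degree only for $r=1$, and $Q^{-1}$ has minimal ED degree only for $r=n-1$.
\end{exmp}

\section*{Appendix. Cohomology of an involution}

We recall the facts from Smith theory used in the first section; see \cite{Tr,vH} for more general versions.

Let $G=\{1,g\}$, and let $A$ be a bounded complex of $\F[G]$-modules with finite dimensional cohomology. The hypercohomology $H^*(G,A)$ is computed by the total complex of
$$A\xrightarrow{1+g}A\xrightarrow{1+g}A\xrightarrow{1+g}\cdots .$$
Hence $H^k(G,A)$ is independent of $k$ for large $k$, and $\tau(A)$ is well defined. The long exact sequence of hypercohomology gives:
\begin{enumerate}
\item[(A1)] In a distinguished triangle, the value of $\tau$ on any term is at most the sum of its values on the other two. In particular, if $\tau$ vanishes on one term, it has the same value on the other two.
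\end{enumerate}
The spectral sequence of the double complex gives:
\begin{enumerate}
\item[(A2)] $\tau(A)\le\dim H^*(A)$, with equality if $G$ acts trivially on the complex $A$.
\end{enumerate}
The last property is the localization theorem.
\begin{enumerate}
\item[(A3)] Let $W\subset V_\C$ be a compact $G$-stable semialgebraic set, and let $\cM$ be a bounded semialgebraically constructible complex of $G$-equivariant sheaves of $\F$-vector spaces on $W$. Then
$$\tau\big(R\Gamma(W,\cM)\big)=\tau\big(R\Gamma(W^G,\cM)\big).$$
\end{enumerate}
Indeed, the third term of the restriction triangle is $R\Gamma_c(W\setminus W^G,\cM)$. The action on $W\setminus W^G$ is free, so the $G$-hypercohomology of this term is the compactly supported cohomology of a bounded complex on $(W\setminus W^G)/G$. This space has finite dimension, so that cohomology vanishes in large degrees, and (A1) applies.

\begin{thebibliography}{99}

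\bibitem{DHOST} J. Draisma, E. Horobe\c{t}, G. Ottaviani, B. Sturmfels and R. R. Thomas, \emph{The Euclidean distance degree of an algebraic variety}, Found. Comput. Math. 16 (2016), 99--149.

\bibitem{EG} W. Ebeling and S. M. Gusein-Zade, \emph{On indices of 1-forms on determinantal singularities}, Proc. Steklov Inst. Math. 267 (2009), 113--124.

\bibitem{EY} C. Eckart and G. Young, \emph{The approximation of one matrix by another of lower rank}, Psychometrika 1 (1936), 211--218.

\bibitem{GGR} T. Gaffney, N. G. Grulha Jr. and M. A. S. Ruas, \emph{The local Euler obstruction and topology of the stabilization of associated determinantal varieties}, Math. Z. 291 (2019), 905--930; arXiv:1611.00749.

\bibitem{GG} N. Gillis and F. Glineur, \emph{Low-rank matrix approximation with weights or missing data is NP-hard}, SIAM J. Matrix Anal. Appl. 32 (2011), 1149--1165.

\bibitem{vH} J. van Hamel, \emph{Towards an intersection homology theory for real algebraic varieties}, Int. Math. Res. Not. (2003), no. 25, 1395--1411.

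\bibitem{HS} U. Helmke and M. A. Shayman, \emph{Critical points of matrix least squares distance functions}, Linear Algebra Appl. 215 (1995), 1--19.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem{KMQS} K. Kozhasov, A. Muniz, Y. Qi and L. Sodomaco, \emph{On the minimal algebraic complexity of the rank-one approximation problem for general inner products}, arXiv:2309.15105.

\bibitem{MMH} J. H. Manton, R. Mahony and Y. Hua, \emph{The geometry of weighted low-rank approximations}, IEEE Trans. Signal Process. 51 (2003), 500--514.

\bibitem{MRW} L. G. Maxim, J. I. Rodriguez and B. Wang, \emph{Euclidean distance degree defect of singular projective varieties}, arXiv:2605.13726.

\bibitem{P} U. Pinkall, \emph{Curvature properties of taut submanifolds}, Geom. Dedicata 20 (1986), 79--83.

\bibitem{R} C. Raicu, \emph{Characters of equivariant $\mathcal D$-modules on spaces of matrices}, Compos. Math. 152 (2016), 1935--1965; arXiv:1507.06621.

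\bibitem{Sch} J. Sch\"urmann, \emph{Topology of Singular Spaces and Constructible Sheaves}, Birkh\"auser, 2003.

\bibitem{SJ} N. Srebro and T. Jaakkola, \emph{Weighted low-rank approximations}, Proc. 20th International Conference on Machine Learning (2003), 720--727.

\bibitem{TKB} M. Trager, K. Kohn and J. Bruna, \emph{Pure and spurious critical points: a geometric study of linear networks}, International Conference on Learning Representations, 2020.

\bibitem{Tr} D. Treumann, \emph{Smith theory and geometric Hecke algebras}, Math. Ann. 375 (2019), 595--628.

\bibitem{VW} K. Vilonen and G. Williamson, \emph{Characteristic cycles and decomposition numbers}, Math. Res. Lett. 20 (2013), 359--366.

\bibitem{ZLTW} Z. Zhu, Q. Li, G. Tang and M. B. Wakin, \emph{Global optimality in low-rank matrix optimization}, IEEE Trans. Signal Process. 66 (2018), 3614--3628.

\end{thebibliography}

\end{document}
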